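\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fp}{\overline{\mathbb{F}}_p}
\newcommand{\q}{{\bf q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Lifting Hochschild cocycles]
{Lifting Hochschild cocycles on group extensions\\
of quantum symmetric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
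\subjclass[2020]{16E40, 16S35, 16S80}

\begin{abstract}
Naidu and Witherspoon lifted the constant Hochschild 2-cocycles on a skew
group algebra $S_\q(V)\rtimes G$ to deformations. We extend their theorem to
cocycles of arbitrary degree, for every parameter matrix $\q$ and every finite
group $G$. Each class has a principal part and a twisted part. We show that a
class whose principal part is constant or toric lifts to a formal deformation
if and only if its Gerstenhaber square is zero. In particular, all twisted
classes lift. If the quantum torus of $\q$ has trivial center and $G$ acts
faithfully, the criterion applies to every class. An example shows that it
fails for unrestricted $\q$ and unrestricted principal part. The proofs use
reduction modulo primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space with basis $v_1,\ldots,v_n$, and let
$\q=(q_{ij})$ be a matrix of nonzero scalars with $q_{ii}=q_{ij}q_{ji}=1$.
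The {\bf quantum symmetric algebra} $S_\q(V)$ has generators $v_i$ and
relations $v_iv_j=q_{ij}v_jv_i$. Suppose that a finite group $G$ acts on it by
graded automorphisms. A class $\mu\in\HH^2(S_\q(V)\rtimes G)$ {\bf lifts} if it
is the class of $\mu_1$ for some formal deformation
$$
  r*r'=rr'+\mu_1(r\ot r')t+\mu_2(r\ot r')t^2+\cdots .
$$
The vanishing of the Gerstenhaber square $[\mu,\mu]$ is the first of an
infinite sequence of necessary conditions.

Naidu and Witherspoon \cite[Theorems 2.2, 4.4 and 4.6]{NW}, using work of
Levandovskyy and Shepler \cite{LS}, treated the {\bf constant} classes, which
are those of degree $-2$. Assuming that $G$ also acts on the quantum exterior
algebra, they showed that these classes lift to quantum Drinfeld Hecke
algebras. That assumption can be removed with the Poincar\'e--Birkhoff--Witt
theorem of \cite{SW2}. For a constant class all obstructions vanish for reasons
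of degree. For a class of degree zero or more, degree rules out none of them.

Some nonconstant classes are known to lift. Suppose first that all $q_{ij}=1$.
Kontsevich \cite{K} settled the case $G=1$. Halbout and Tang \cite{HT} raised
the lifting question for orbifolds, and together with Oudom \cite{HOT} they
quantized real linear Poisson structures. Shepler and Witherspoon \cite{SW1}
proved that classes supported off the kernel of the action have square zero.
For other $\q$, Shakalli \cite{Sh} lifted certain products of skew derivations,
for diagonal actions. The closest result to ours is that of Matviichuk, Pym,
and Schedler \cite{MPS2}. They take $G=1$, $n$ odd, and $\q$ normalized and
generic, and they extend all non-toric classes of degree zero to explicit
analytic families. See \cite{LM,MPS1} for Poisson counterparts.

In this paper $\q$, $G$, and the degree are arbitrary. A class has a {\bf
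principal part} and a {\bf twisted part}, defined in Section~\ref{sec:prin}.
The principal part collects the components indexed by those $g\in G$ and
$w\in\Z^n$ for which the Laurent monomial $v^wg$ commutes with $V$. A principal
class is {\bf toric} if it comes from a $G$-invariant variation of $\q$. Our
main result is the following.

\medskip
\noindent
{\bf Theorem \ref{thm:main}.} \textit{Let $\mu\in\HH^2(S_\q(V)\rtimes G)$ have
degree at most $e$, and suppose that its principal part is constant or toric.
Then $\mu$ lifts if and only if $[\mu,\mu]=0$. In that case it has a lift with
$\deg\mu_i\le ie$ for all $i$, which is defined over $\CC[t]$ if $e<0$.}
\medskip

The case $e=-2$ gives the lifting theorem of \cite{NW}. There is no restriction
on the twisted part, and we obtain two consequences.

\medskip
\noindent
{\bf Corollary \ref{cor:twisted}.} \textit{For every $\q$ and $G$, every
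twisted class in $\HH^2(S_\q(V)\rtimes G)$ lifts.}
\medskip

Call $\q$ {\bf nondegenerate} if no Laurent monomial $v^w$ with $w\ne0$ commutes
with $V$. For such $\q$ the lifting problem has a complete answer.

\medskip
\noindent
{\bf Corollary \ref{cor:nondeg}.} \textit{If $\q$ is nondegenerate and $G$ acts
faithfully, then a class $\mu\in\HH^2(S_\q(V)\rtimes G)$ lifts if and only if
$[\mu,\mu]=0$.}
\medskip

Example~\ref{ex} shows that neither the hypothesis on the principal part in the
theorem nor nondegeneracy in the corollary can be omitted, even when $G=1$. The
principal part in that example has quadratic coefficients. We do not settle the
case of principal parts with linear coefficients. For $e\ge0$ our deformations
are formal, and we make no claim of convergence.

The proofs reduce modulo primes in order to obtain a large center, a device
familiar from Weyl algebras \cite{BK}. After reduction the $q_{ij}$ are roots of
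unity, and we show that deformations preserving the center are unobstructed to
high order. This comes down to a question in codimension three, as does the
Poisson problem in \cite{MPS1}. There we use a form of the $T^1$-lifting
argument \cite{Ka} and of the unobstructedness of Calabi--Yau deformations in
dimension three \cite{TV}. A toric principal part moves $\q$, so it requires in
addition that the construction depend regularly on $\q$.

\vspace{0.1in}

\noindent {\bf Organization.}
Section~\ref{sec:prin} contains the definitions. Sections~\ref{sec:central} and
\ref{sec:roots} take place in positive characteristic. We treat constant
principal parts in Section~\ref{sec:constant} and toric ones in
Section~\ref{sec:toric}. The main theorem, its corollaries, and the example are
in Section~\ref{sec:main}.

\section{Principal and twisted Hochschild cocycles}\label{sec:prin}

Throughout, $A=S_\q(V)$ and $R=A\rtimes G$. The ground ring will vary, but
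$|G|$ and the $q_{ij}$ are always units in it. Hochschild cochains are
normalized.

A {\bf deformation of order $m$} of an algebra $P$ is an associative product
$\sum_{i\le m}\mu_it^i$ on $P[t]/(t^{m+1})$, where $\mu_0$ is the product of
$P$. We denote it by $P_m$, and its truncations by $P_j$. Its {\bf class} is
that of $\mu_1$. It extends to order $m+1$ if and only if its obstruction class
in $\HH^3(P)$ is zero, and two extensions differ by a 2-cocycle.

When $P$ is graded, a cochain has {\bf degree at most $e$} if it raises total
degree by at most $e$. A deformation is {\bf $e$-bounded} if $\deg\mu_i\le ie$
for all $i$, that is, if its product is filtered when $\deg t=-e$. A coboundary
of degree at most $e$ has a primitive of degree at most $e$, obtained by
discarding the higher components of any primitive. We refer to this as {\bf
truncation}.

Let $V^{(2)}\subset V\ot V$ be the space of relations of $A$, and let $V^{(j)}$
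be the intersection of the spaces $V^{\ot i}\ot V^{(2)}\ot V^{\ot (j-i-2)}$. The
quantum Koszul resolution $A\ot V^{(\bullet)}\ot A$ of \cite{W} is a $G$-stable
subcomplex of the bar resolution. For an $A$-bimodule $M$, put
$K(M)=\Hom(V^{(\bullet)},M)$. Then
$$
  \HH^*(R)=H^*(K(R))^G,\qquad K(R)=\bigoplus_{g\in G}K(Ag);
$$
see \cite[Section 3]{NW}. A $G$-invariant cochain on $A$ with values in $R$
extends to $R$, in degree two by the rule
$\mu(ag\ot a'g')=\mu(a\ot g(a'))gg'$. We call these cochains {\bf equivariant}.
They are closed under the Gerstenhaber bracket. They form a complex that is
homotopy equivalent to $K(R)^G$, compatibly with degree and with base change.

Suppose that the $v_i$ act invertibly on both sides of $M$. The operators
$r_i(y)=v_i^{-1}yv_i$ commute, and
\begin{equation}\label{eq:koszul}
  K(M)\cong M\ot\Wedge(\xi_1,\ldots,\xi_n),\qquad
  d=\sum_i(1-r_i)\,\xi_i\wedge{}.
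\end{equation}
Here, for $\beta\in\{0,1\}^n$, the cochain $y\ot\xi^\beta$ takes the value
$v^\beta y$ on the basis vector indexed by $\beta$ and vanishes on the others.
Substitution in \cite[(3.3)]{NW} gives the formula for $d$.

Let $T$ be the quantum torus obtained from $A$ by inverting the $v_i$. If $g$
acts by a monomial matrix, then $K(Ag)$ is the subcomplex of $K(Tg)$ spanned by
the $v^wg\ot\xi^\beta$ with $w+\beta\ge0$. If $g$ is diagonal, each $r_i$ acts on
$v^wg$ by a scalar, and both complexes decompose according to the {\bf weight}
$w\in\Z^n$, as in \cite{NSW}. We call $(g,w)$ a {\bf principal pair} if $g$ is
diagonal and all these scalars are $1$. The differential vanishes on the
corresponding summand.

Now work over a field. The {\bf blocks} of $V$ are the spans of the maximal sets
of $v_i$ having equal rows in $\q$. The next lemma is well known; compare
\cite{KKZ}.

\begin{lemma}
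Every graded automorphism of $A$ permutes the blocks and preserves the
commutation scalars between them.
\end{lemma}

\begin{proof}
Vectors in a block are normal elements. Conversely, let $0\neq v\in V$ be
normal, and write $vv_j=v'v$. For every monomial order, the leading monomial of
$v'$ is $v_j$. Thus $v'$ is a multiple of $v_j$, and $q_{ij}$ is the same for all
$v_i$ occurring in $v$. So the normal elements of $V$ form the union of the
blocks, and the lemma follows.
\end{proof}

If $(g,w)$ is principal, then $g$ is scalar on each block. For such $g$, whether
$(g,w)$ is principal depends only on the sums of the $w_i$ over the blocks.
Hence the sum of the summands of $K(R)$ indexed by principal pairs is
$G$-stable. So is the sum of all other summands, including $K(Ag)$ for
nondiagonal $g$. This splits each class in $\HH^*(R)$ into a {\bf principal
part} and a {\bf twisted part}. The splitting is unaffected by changes of basis
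within blocks.

Finally, let $V=\bigoplus_bV_b$ be a decomposition into subspaces that are
permuted by $G$, each contained in a block. It gives a multigrading $|\cdot|$ on
$A$. A $G$-invariant skew-symmetric bilinear form $\pi$ on the lattice of
multidegrees defines an equivariant cocycle
\begin{equation}\label{eq:toric}
  a\ot a'\mapsto\pi(|a|,|a'|)\,aa'.
\end{equation}
Its class, also denoted $\pi$, is principal. These are the {\bf toric} classes.

\section{Central deformations of crossed products}\label{sec:central}

In this section and the next, the ground field is $k=\Fp$ and all finite groups
have order prime to $p$. In statements about deformations of order $m$ or their
extensions, we assume $p>m+3$.

Let a finite group $\Gamma$ act linearly on a space $U$, let $S=S(U)$, and let
$S*\Gamma$ be the skew group algebra twisted by a 2-cocycle with values in
$k^\times$. Write $c_\gamma$ for the codimension of $U^\gamma$. Diagonalizing
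$\gamma$ in \eqref{eq:koszul} gives the formula of \cite{F,GK}:
\begin{equation}\label{eq:sectors}
 \HH^j(S,S\gamma)=S(U^\gamma)\gamma\ot\Wedge^{j-c_\gamma}(U^\gamma)^*
   \ot\Wedge^{c_\gamma}((1-\gamma)U)^*.
\end{equation}
The $\Gamma$-invariants in the sum of these spaces form $\HH^j(S*\Gamma)$. Since
$\gamma$ acts on its own summand by $\det(\gamma)^{-1}$, only elements of
determinant $1$ contribute. In particular, those with $c_\gamma=1$ do not.

Suppose the action is faithful. Then the center of $S*\Gamma$ is $S^\Gamma$, and
inverting its nonzero elements gives a central simple algebra. The module
$\HH^1(S*\Gamma)=\Der(S)^\Gamma$ is torsion-free over the center. The torsion
classes in $\HH^2(S*\Gamma)$ are those supported on elements with $c_\gamma=2$.

Call a graded algebra $P$ {\bf tame} if some matrix algebra over $P$ is
isomorphic, as a graded algebra, to a finite product of matrix algebras over
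such faithful crossed products. Matrix units have degree zero. A class in
$\HH^*(P)$ is {\bf torsion} if a regular central element annihilates it. A
deformation $P_m$ is {\bf central} if every central element of $P$ lifts to a
central element of $P_m$.

By lifting idempotents and matrix units, one passes between deformations of a
tame algebra and deformations of its crossed product factors. This respects
classes, extensions, and centrality. It also respects $e$-boundedness, because
the lifting can be done in the subalgebra of filtration degree at most zero.

\begin{lemma}\label{lem:basic}
Let $P_m$ be a central deformation of a tame algebra $P$.
\begin{itemize}
\item[(i)] For $j\le m$, central elements of $P_j$ lift to central elements of
$P_m$. If $P_m$ is $e$-bounded, each homogeneous central $z\in P$ has a central
lift $\sum z_it^i$ with $\deg z_i\le\deg z+ie$.
\item[(ii)] Inverting the central elements of $P_m$ that are regular modulo $t$
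gives a trivial deformation $Q_m$ of the central quotient ring $Q$ of $P$.
\item[(iii)] If $P_m$ is $e$-bounded and has a central extension to order $m+1$,
then it has an $e$-bounded one.
\item[(iv)] A central extension stays central when a cocycle with torsion class
is added to $\mu_{m+1}$. In particular, torsion classes define central
deformations of order one.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The lowest nonzero coefficient of a central element of $P_j$ is central in
$P$. Subtracting central lifts, one power of $t$ at a time, proves the first
claim. Thus the $z_i$ can be chosen successively. Each solves an equation
$[z_i,-]=\psi$ with $\deg\psi\le\deg z+ie$, and we truncate.

(ii) By (i), the center of $Q_m$ is a flat deformation of the center of $Q$. The
latter is a product of separable field extensions of $k$, so it is formally
smooth and lifts to the former. Then $Q_m$ is a deformation of $Q$ over the
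center of $Q$. It is trivial because $Q$ is separable over its center.

(iii) Choose lifts as in (i). A central extension is a solution of equations
$$
 \delta\mu_{m+1}=o,\qquad
 [z_{m+1},a]+\mu_{m+1}(z\ot a-a\ot z)=\psi_z(a),
$$
where $\deg o\le(m+1)e$ and $\deg\psi_z\le\deg z+(m+1)e$. Truncate the solution.

(iv) Adding $\theta$ changes the second equation by the derivation
$a\mapsto\theta(z\ot a-a\ot z)$. Its class depends on that of $\theta$ linearly
over the center. Since $\HH^1(P)$ is torsion-free, the derivation is inner, and
we absorb it in $z_{m+1}$.
\end{proof}

In the next two lemmas, $\Delta\subset\SL(U)$, $B=S*\Delta$, and $Z=S^\Delta$.

\begin{lemma}\label{lem:obstruction}
The obstruction class of a central deformation $B_m$ is zero.
\end{lemma}

\begin{proof}
By \eqref{eq:sectors}, the associated primes of the $Z$-module $\HH^3(B)$ have
height at most $3$. It suffices to show that the obstruction vanishes in
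$\HH^3(B)_\fp=\HH^3(B,B_\fp)$ for each prime $\fp$ of height $c\le3$. Put
$C=B_\fp$. Inverting central lifts of the elements of $Z\setminus\fp$ gives a
deformation $C_m$. By naturality of the obstruction, it suffices to extend $C_m$
to order $m+1$.

\smallskip
\noindent{\it Step 1: Change of ground field.}
Choose elements of $Z$ that give a separating transcendence basis of the residue
field of $\fp$ over $k$. They generate a field $L\subset Z_\fp$. As
$p\nmid|\Delta|$, the residue fields of the regular semilocal ring $S_\fp$ are
finite and separable over $L$. So $S_\fp$ is essentially smooth over $L$, of
relative dimension $c$. Central lifts of the chosen elements make $C_m$ a
deformation over $L$, and we will extend it over $L$. From now on, the
Hochschild groups of $C_j$ are taken over $L[t]/(t^{j+1})$. They vanish in
degrees above $c$, so we may assume $c=3$. Let $o\in\HH^3(C)$ be the
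obstruction. Write $\partial$ for the connecting maps induced by the sequences
$0\to C\to C_j\to C_{j-1}\to0$.

\smallskip
\noindent{\it Step 2: The volume form lifts.}
Since $\Delta\subset\SL(U)$, the module $\Omega^3_{S_\fp/L}=\HH_3(S_\fp)$ has an
invariant generator $\eta$. By duality for smooth algebras, cap product with
$\eta$ is an isomorphism $\HH^3(S_\fp,C)\to\HH_0(S_\fp,C)$. Taking invariants, and
writing $\eta$ also for its image in $\HH_3(C)$, we get an isomorphism
\begin{equation}\label{eq:duality}
 {}\cap\eta:\HH^3(C)\longrightarrow\HH_0(C).
\end{equation}
The group $\HH_j(S_\fp,S_\fp\gamma)$ is the module of $j$-forms over $L$ on the
fixed locus of $\gamma$ (see \cite{Ba}). For $\gamma\ne1$ this locus has
dimension at most one. Hence $\HH_2(C)\cong(\Omega^2_{S_\fp/L})^\Delta$ is
torsion-free, and it embeds in $\HH_2(Q)$. The center of $Q$ is separable over
$L$, so the proof of Lemma~\ref{lem:basic}(ii) trivializes $Q_m$ over $L$.
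Therefore the maps $\partial:\HH_3(C_{j-1})\to\HH_2(C)$ vanish for $j\le m$, and
$\eta$ lifts to a Hochschild cycle $\eta_3$ of $C_m$. As $\HH_j(C_m)=0$ for
$j\ge4$, this extends to a cycle $\tilde\eta=\eta_3+u\eta_5+\cdots$ for the
negative cyclic differential $\mathsf b+u\mathsf B$.

\smallskip
\noindent{\it Step 3: The Gauss--Manin connection.}
Regard $\sum_{i\le m}\mu_it^i$ as a polynomial in $t$, with derivative $\kappa$.
Its associator is $t^{m+1}o$ modulo $t^{m+2}$. Differentiating shows that
$\kappa$ is a cocycle on $C_{m-1}$ with $\partial\kappa=\pm(m+1)o$. Since
$\eta_3$ is a cycle on $C_m$, it follows that
\begin{equation}\label{eq:bockstein}
 \partial(\kappa\cap\eta_3)=\pm(m+1)\,o\cap\eta .
\end{equation}
The Cartan homotopy formula of Getzler \cite{Ge} provides operators
$\iota_\kappa$ and $\sigma_\kappa$ on Hochschild chains, the first being cap
product with $\kappa$ up to sign, such that
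$$
 \nabla=d/dt+u^{-1}\iota_\kappa+\sigma_\kappa
$$
commutes with $\mathsf b+u\mathsf B$. This identity has integer coefficients and
holds in any characteristic; see also \cite[Section 3]{PVV}. Here $\nabla$ maps
the periodic complex of $C_m$ to that of $C_{m-1}$.

Since $m!$ is invertible, each periodic chain of $C$ has a unique lift to $C_m$
that is killed by $\nabla$. By uniqueness, this lifting commutes with the
differentials. So the periodic complex of $C_m$ is isomorphic to that of $C$
tensored with $L[t]/(t^{m+1})$. In particular, every periodic cycle of $C_{m-1}$
lifts to a periodic cycle of $C_m$.

Apply this to $u\nabla\tilde\eta$, whose component in Hochschild degree one is
$\pm\kappa\cap\eta_3$. The component in Hochschild degree one of a periodic cycle
is a Hochschild cycle, as there are no chains in degree $-1$. Thus
$\kappa\cap\eta_3$ lifts to $\HH_1(C_m)$. Now \eqref{eq:bockstein} and
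\eqref{eq:duality} give $o=0$.
\end{proof}

\begin{lemma}\label{lem:bivector}
Let $B_{m+1}$ extend a central deformation $B_m$. There is a unique
$\Delta$-invariant polynomial bivector field $\varpi$ such that
$[\tilde z,\tilde z']=t^{m+1}\varpi(dz,dz')$ for all $z,z'\in Z$ and all lifts
$\tilde z,\tilde z'$ that are central in $B_m$. The extension is central if and
only if $\varpi=0$.
\end{lemma}

\begin{proof}
We have $[\tilde z,-]=t^{m+1}X_z$ for a derivation $X_z$ of $B$, and $X_z$
preserves $Z$. The element $X_z(z')=-X_{z'}(z)$ is independent of both lifts, and
defines a skew biderivation of $Z$. As $\Delta$ contains no reflections, $S$ is
\'etale over $Z$ outside codimension two. The biderivation therefore extends
uniquely to the normal ring $S$. If it is zero, each $X_z$ is inner, because
$\HH^1(B)=\Der(S)^\Delta$ embeds in $\Der(Z)$. We can then correct $\tilde z$ to
a central element. The converse is clear.
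\end{proof}

Now let $\Gamma$ act on $U$, not necessarily faithfully, and let $\Delta$ be a
normal subgroup acting faithfully with determinant $1$. The algebra
$D=S*\Gamma$ is graded by $\Gamma/\Delta$, with identity component $B=S*\Delta$.
Call a deformation of $D$ {\bf $\Delta$-central} if it respects this grading and
its identity component is a central deformation of $B$.

\begin{theorem}\label{thm:central}
Every $\Delta$-central deformation of $D$ of order $m$ has a $\Delta$-central
extension to order $m+1$. Every central deformation of a tame algebra of order
$m$ has a central extension to order $m+1$. In both cases, an $e$-bounded
deformation has an $e$-bounded extension of the stated kind.
\end{theorem}

\begin{proof}
The cochains respecting the $\Gamma/\Delta$-grading form a summand of the
Hochschild complex of $D$. Its cohomology is $\HH^*(S,B)^\Gamma$, which embeds in
$\HH^*(B)$ by restriction. By Lemma~\ref{lem:obstruction}, a $\Delta$-central
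$D_m$ has a $\Gamma/\Delta$-graded extension $D_{m+1}$. The bivector $\varpi$ of
$B_{m+1}$ is $\Gamma$-invariant, since conjugation by homogeneous units preserves
$B_{m+1}$. Subtract the equivariant cocycle $\frac12\varpi(da,da')$ from
$\mu_{m+1}$. The result is $\Delta$-central by Lemma~\ref{lem:bivector}. In the
bounded case, choose $D_{m+1}$ to be $e$-bounded by truncation. Then
$\deg\varpi\le(m+1)e$ by Lemma~\ref{lem:basic}(i).

For the second statement we may assume that the algebra is $D$, with $\Gamma$
faithful. Take $\Delta=\Gamma\cap\SL(U)$, so that $\Gamma/\Delta$ is cyclic. All
of $\HH^2(D)$ lies in the summand just described. By induction on the order,
every deformation is equivalent to a $\Gamma/\Delta$-graded one. We claim that
such a deformation is central if and only if it is $\Delta$-central.

If it is $\Delta$-central, then $\Gamma/\Delta$ acts on the center of $B_m$ by
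conjugation, and averaging gives central lifts of the elements of $S^\Gamma$.
Conversely, suppose it is central. Taking identity components of central lifts
shows that $S^\Gamma$ lifts to the center of $B_m$. If $B_j$ is central for some
$j<m$, the bivector of $B_{j+1}$ thus vanishes on $S^\Gamma$, and so is zero. By
induction $B_m$ is central. This proves the claim, and hence the second
statement. Boundedness follows from Lemma~\ref{lem:basic}(iii).
\end{proof}

\section{Roots of unity}\label{sec:roots}

Over $k=\Fp$ there is an integer $N$ prime to $p$ with $q_{ij}^N=1$ for all
$i,j$. This brings $R$ within the scope of the previous section.

\begin{lemma}\label{lem:tame}
The algebra $R$ is tame, and its twisted classes are torsion.
\end{lemma}

\begin{proof}
Let $V_1,\ldots,V_l$ be the blocks, with commutation scalars $q_{bc}$. Let $M$ be
the algebra with generators $u_1,\ldots,u_l$ and relations $u_b^N=1$ and
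$u_bu_c=q_{bc}^{-1}u_cu_b$. It is a twisted group algebra of $(\Z/N)^l$, and $G$
acts on it by permuting the generators. The algebra $\End(M)$ has the basis
$u^a\chi$, where $u^a$ acts by left multiplication and $\chi$ runs through the
characters of $(\Z/N)^l$, acting diagonally.

In $R\ot\End(M)$, the elements $v\ot u_b$ with $v\in V_b$ commute and generate a
polynomial ring $S(V)$. Their span is normalized by the elements
$(1\ot u^a\chi)(g\ot g)$. These elements form a basis of $R\ot\End(M)$ over
$S(V)$, and up to scalars they form a group $\Gamma$ of order $N^{2l}|G|$. Thus
$R\ot\End(M)=S(V)*\Gamma$. Let $\Gamma_0$ be the kernel of the action on $V$. Its
twisted group algebra is a product of matrix algebras and commutes with $S(V)$.
By Clifford theory, each $\Gamma$-orbit of these matrix algebras contributes a
direct factor of $S(V)*\Gamma$. That factor is a matrix algebra over a crossed
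product $S(V)*(\Gamma'/\Gamma_0)$, where $\Gamma'$ is a stabilizer. So $R$ is
tame.

Let $Z_0\subset A$ be spanned by the monomials whose degree in each block is
divisible by $N$. It is a $G$-stable central subalgebra, and $z-g(z)$ annihilates
$\HH^*(A,Ag)$ for $z\in Z_0$. If $g$ is not scalar on each block, then
$g(v^N)\ne v^N$ for some $v$ in a block, so $\HH^*(A,Ag)$ is $Z_0$-torsion. If $g$
is diagonal and $(g,w)$ is not principal, the summand of weight $w$ in $K(Tg)$ is
acyclic by \eqref{eq:koszul}. Classes of this weight are then killed by a power
of $v_1^N\cdots v_n^N$. Taking products over $G$-orbits gives nonzero
annihilators in $Z_0^G$, and these are regular and central in $R$.
\end{proof}

The next proof ends with the construction of Drinfeld \cite{D} and of Etingof
and Ginzburg \cite{EG}, carried out over a deformed base ring.

\begin{theorem}\label{thm:modp}
Let $P$ be tame. Let $\mu\in\HH^2(P)$ have degree at most $e$ and be the sum of a
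class of degree $-2$ and a torsion class. If $[\mu,\mu]=0$ and
$p>\max(m+3,e+2)$, then $\mu$ is the class of an $e$-bounded deformation of
order $m$.
\end{theorem}

\begin{proof}
We may assume $P=S(V)*\Gamma$ with $\Gamma$ faithful. By \eqref{eq:sectors},
$\mu$ is represented by an invariant Koszul cocycle $\omega_1+\theta$. Here
$\omega_1$ is a skew form on $V$, and
$$
 \theta=\sum_{c_\gamma=2}f_\gamma\gamma\ot\omega_\gamma,
$$
where $f_\gamma\in S(V^\gamma)$ has degree at most $e+2$ and $\omega_\gamma$ is a
skew form with radical $V^\gamma$. Let $U$ be the radical of $\omega_1$, and let
$W$ be a $\Gamma$-stable complement. Since $\omega_1$ is nondegenerate on
$(1-\gamma)W$, each $\gamma$ in the sum acts trivially on $U$ or on $W$.

We have $[\omega_1,\omega_1]=0$ by degree, and $[\theta,\theta]=0$ by
Lemma~\ref{lem:basic}(iv) and Theorem~\ref{thm:central}. So
$[\omega_1,\theta]=0$. Up to sign, bracket with $\omega_1$ is the connecting map
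for the first order deformation $[v,v']=t\omega_1(v,v')$. The Koszul differential
of that deformation is $\sum_i[v_i,-]\,v_i^*\wedge{}$. It sends
$f_\gamma\gamma\ot\omega_\gamma$ to
$t\sum_i\{v_i,f_\gamma\}\gamma\ot v_i^*\wedge\omega_\gamma$, where $v_i$ now runs
through a basis of $V^\gamma$ and the Poisson bracket is that of $\omega_1$. By
\eqref{eq:sectors}, all these Poisson brackets vanish. As $\deg f_\gamma<p$, we
get $f_\gamma\in S(U^\gamma)$.

Let $\Delta$ consist of the elements of determinant $1$ acting trivially on $W$.
Put $D=S(U)*\Gamma$ and $B=S(U)*\Delta$. The terms of $\theta$ with
$\gamma\in\Delta$ form a $\Gamma$-invariant torsion class in $\HH^2(B)$. By
Theorem~\ref{thm:central}, it is the class of an $e$-bounded $\Delta$-central
deformation $D_m$. The remaining terms, with $\omega_1$, form an equivariant map
$\nu:\Wedge^2W\to D$. Its values commute with $S(U)$ and, by equivariance, with
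$\Delta$. So they centralize $B$.

Let $\gamma$ act trivially on $U$. We claim that every element of $B\gamma$
centralizing $B$ lifts to an element of $B_m\gamma$ centralizing $B_m$. The
obstruction to extending a partial lift lies in $\HH^1(B,B\gamma)$. This module
is torsion-free by \eqref{eq:sectors}, since no element of $\Delta\gamma$ is a
reflection on $U$. It therefore suffices to extend the partial lift after
localizing $B_m$ to $Q_m$. Conjugation by $\gamma$ on the center of $B_m$ has
order prime to $p$ and is the identity modulo $t$, so it is the identity. By the
Skolem--Noether theorem, it is inner on the Azumaya algebra $Q_m$. Hence
$Q_m\gamma\cong Q_m$ as bimodules, and the claim follows from
Lemma~\ref{lem:basic}(ii). Since every partial lift extends, we may truncate at
each stage.

Lift the coefficients $f_\gamma\gamma$ of $\nu$ in this way. The group
$\Gamma/\Delta$ acts on $W$, and acts on the centralizer of $B_m$ by conjugation.
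Averaging gives an equivariant lift $\tilde\nu$ of $\nu$, whose values have
filtration degree at most $e+2$. For $1\ne\sigma\in\Gamma/\Delta$, its component
$\tilde\nu_\sigma$ is either zero or factors through $\Wedge^2(W/W^\sigma)$ with
$\dim W/W^\sigma=2$. Let $H$ be generated by $D_m$ and $W$, subject to
$$
 aw=\sigma(w)a\quad(a\in D_m\text{ of degree }\sigma),\qquad
 ww'-w'w=t\,\tilde\nu(w,w').
$$
Apply the diamond lemma \cite{Be} over $k[t]/(t^{m+1})$, moving elements of $D_m$
to the right and ordering a basis of $W$. The overlaps $aa'a''$ and $aa'w$
resolve because $D_m$ is associative and $\Gamma/\Delta$-graded. The overlaps
$aww'$ resolve because $\tilde\nu$ is equivariant and centralizes $B_m$. The
overlaps $ww'w''$ require
$$
 \sum_{\rm cyclic}(w-\sigma(w))\ot\tilde\nu_\sigma(w',w'')=0
 \qquad\text{for all }\sigma .
$$
This is clear for $\sigma=1$. For the other nonzero components, the left side is
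an alternating trilinear map on a space of dimension two. Thus $H$ is a
deformation of $P$ of order $m$. The relations show that it is $e$-bounded and
has class $\mu$.
\end{proof}

\section{Cocycles with constant principal part}\label{sec:constant}

We return to characteristic zero. Let $\cO$ be either $\CC$ or the local ring
$\CC[s]_{(s)}$. Any finite amount of data over $\cO$ is defined over a finitely
generated subring $\cO_0$. A {\bf point} is a ring homomorphism $x:\cO_0\to\Fp$,
for some prime $p$. A statement holds at {\bf almost all points} if it holds at
every point once the finitely generated subring $\cO_0\subset\cO$ is large
enough. For example, a given unit of $\cO$ is nonzero at almost all points, and
$p$ exceeds any given bound at almost all points.

\begin{lemma}\label{lem:points}
If a finite system of polynomial equations over $\cO$ is solvable at almost all
points, then it is solvable in every algebraically closed field to which $\cO$
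maps.
\end{lemma}

\begin{proof}
By Chevalley's theorem, the image of the scheme of solutions is a constructible
subset of the Jacobson scheme $\operatorname{Spec}\cO_0$. It contains all closed
points, so it is the whole scheme.
\end{proof}

\begin{theorem}\label{thm:constant}
Let $\mu\in\HH^2(R)$ have degree at most $e$ and constant principal part. If
$[\mu,\mu]=0$, then $\mu$ is the class of an $e$-bounded formal deformation.
\end{theorem}

\begin{proof}
Take $\cO=\CC$. A Koszul cochain has finitely many coefficients. So we may define
$R$, a representative $\mu_1$ of degree at most $e$, and a primitive of
$[\mu_1,\mu_1]$ over some $\cO_0$. The twisted part of $\mu$ involves finitely
many summands of $K(R)$, and it remains twisted at almost all points. Fix $m$.
By Lemma~\ref{lem:tame} and Theorem~\ref{thm:modp}, at almost all points $\mu$ is
the class of an $e$-bounded deformation of order $m$. After an equivalence
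$1+t\psi$ with $\deg\psi\le e$, its first order term is $\mu_1$.

Regard the matrix entries of $\mu_2,\mu_3,\ldots$ in a monomial basis as
unknowns, subject to $\deg\mu_i\le ie$. There are countably many. By the degree
bounds, associativity is a system of polynomial equations, each involving
finitely many unknowns. By Lemma~\ref{lem:points}, every finite subsystem has a
complex solution. So the equations lie in a maximal ideal of the polynomial ring
over $\CC$ in all the unknowns. Its residue field has countable dimension over
$\CC$, and hence equals $\CC$. This gives a solution of the whole system.
\end{proof}

\section{Cocycles with toric principal part}\label{sec:toric}

Fix a decomposition $V=\bigoplus V_b$ and a form $\pi$ as in \eqref{eq:toric},
and choose the basis $v_i$ inside the $V_b$. Let $\cO=\CC[s]_{(s)}$. The values
of $\pi$ generate a free abelian subgroup of $\CC$. Sending each element $c$ of a
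basis to $1+cs$ defines a homomorphism $\phi$ from this subgroup to
$\cO^\times$, with $\phi(c)\equiv1+cs$ modulo $s^2$ for all $c$. The product
$$
 a\cdot a'=\phi(\pi(|a|,|a'|))\,aa'
$$
makes $A\ot\cO$ a quantum symmetric algebra $A_\cO$ on which $G$ acts. Put
$R_\cO=A_\cO\rtimes G$. Modulo $s^2$, this is a deformation of $R$ with class
$\pi$. We will deform $R_\cO$ along a twisted class and then set $s=t$.

\begin{lemma}\label{lem:dvr}
Let $K$ be a direct summand of $K(R_\cO)$, or a weight summand of $K(T_\cO g)$
for diagonal $g$. The $\cO$-torsion in $H^*(K)$ is killed by $s$. Consequently:
\begin{itemize}
\item[(i)] A cocycle of $K$ that is a coboundary at almost all points is a
coboundary.
\item[(ii)] A cochain of $K$ that is a cocycle modulo $s^2$ is congruent modulo
$s$ to a cocycle.
\end{itemize}
\end{lemma}

\begin{proof}
For diagonal $g$, a weight summand is a tensor product of complexes $\cO[-1]$ and
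$\cO\xrightarrow{1-\lambda}\cO$. Each $\lambda$ is a constant times a value of
$\phi$, so $1-\lambda$ is zero, a unit, or $s$ times a unit. The torsion in the
cohomology of such a tensor product is killed by $s$.

For general $g$, choose bases of the $V_b$ in which $g$ is monomial. The action
of $\Z^n$ by the $r_i$ permutes the lines $\cO v^wg$. An orbit consists of the
$w$ with given sums over the cycles $I$ of $g$. The stabilizer of a line is
generated by the elements $\prod_{i\in I}r_i$. These act by scalars $\chi_I$, each
a constant times a value of $\phi$. The sum of the lines in an orbit is induced
from this character of the stabilizer. By \eqref{eq:koszul}, the corresponding
summand of $K(A_\cO g)$ depends, up to isomorphism, only on the orbit and the
$\chi_I$.

The same data arise from the commutative polynomial ring over $\cO$, twisted by
a monomial matrix that has the same cycles and whose entries along $I$ have
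product $\chi_I$. That matrix is diagonalizable over the faithfully flat
extension $\CC[[s]]$. Its eigenvalues $\lambda$ are the $|I|$-th roots of the
$\chi_I$, so again $1-\lambda$ is zero, a unit, or $s$ times a unit. The argument
for diagonal $g$ now applies.

In (i), the cocycle $c$ lies in a summand of finite rank. By
Lemma~\ref{lem:points}, its class is torsion and $c=dy+sc'$ for some $y,c'$. Then
$c'$ is a cocycle with torsion class, so $sc'$ is a coboundary. In (ii), write
$dc=s^2y$. Then $y$ is a cocycle with torsion class, so $sy=dy'$ for some $y'$,
and $c-sy'$ is a cocycle.
\end{proof}

At each point $x$, Theorem~\ref{thm:central} supplies a correction that makes an
extension central. We must show that the principal parts of these corrections
come from a single cocycle over $\cO$. The centers cannot be compared directly,
since they vary with the orders of the $x(q_{ij})$. We use instead a completed
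quantum torus, which is defined in the same way over $\cO$ and at every point.

Choose an injective homomorphism $\ell:\Z^n\to\mathbb R$ that is increasing on
the standard basis. Let $\hT$ be the ring of series $\sum c_wv^w$ having only
finitely many terms with $\ell(w)$ below any bound. The least $\ell(w)$ that
occurs is the {\bf valuation} of the series. Over a field, $\hT$ is a division
ring. Let $G_0$ consist of the $g$ for which $g(v_i)$ and $v_i$ have the same
valuation for all $i$. It is a group of triangular matrices preserving each
$V_b$. By Maschke's theorem, after a triangular change of basis in each $V_b$, we
may assume that $G_0$ is diagonal.

The algebra $R$ is a free right module over $A\rtimes G_0$, with basis a set of
coset representatives. Left multiplication gives a homomorphism
$$
 \rho:R\longrightarrow E:=\operatorname{Mat}_{G/G_0}(\hT\rtimes G_0).
$$
The group $G$ permutes the rows of $E$ transitively. The row of the trivial
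coset has stabilizer $G_0$, and is the $A$-bimodule $\bigoplus_{g\in G}\hT g$.
Hence
\begin{equation}\label{eq:row}
 K(E)^G\cong\Big(\bigoplus_{g\in G}K(\hT g)\Big)^{G_0},
\end{equation}
and $\rho$ induces the evident inclusion of $K(R)^G$ in the right side.

If $g\notin G_0$, some $r_i$ shifts valuations on $\hT g$ by a nonzero constant.
Then $1-r_i$ is inverted by a geometric series in $r_i$ or $r_i^{-1}$, and the
inverse does not lower valuations. So $K(\hT g)$ is contracted by
$(1-r_i)^{-1}\partial/\partial\xi_i$. If $g\in G_0$, then $K(\hT g)$ is the
completed sum of its weight summands. Over a field, those with $(g,w)$ principal
have zero differential and the others are contractible. We deduce:
\begin{equation}\label{eq:bound}
 \begin{minipage}{0.85\textwidth}
 At almost all points, a coboundary in $K(E)^G$ of valuation at least $M$ has a
 primitive of valuation at least $M-M_0$, where $M_0$ depends only on $\ell$.
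 \end{minipage}
\end{equation}

A deformation $R_m$ given by equivariant cochains is the quotient of the
skew group algebra of the tensor algebra on $V$, with $t$ adjoined, by $t^{m+1}$
and relations $r-tf(r)$ for $r\in V^{(2)}$. By averaging, we take $f$ to be
$G$-equivariant. A {\bf solution modulo $t^i$} is an equivariant map
$$
 Y=\rho+tY_1+\cdots+t^{i-1}Y_{i-1}:V\longrightarrow E[t]
$$
satisfying these relations modulo $t^i$, where $g$ is sent to $\rho(g)$. For
$i\le m$, the coefficient of $t^i$ in the relations evaluated at $Y$ is a
2-cochain $b_i\in K(E)^G$. Adding $t^iY_i$ to $Y$ changes it to $b_i+dY_i$.

\begin{lemma}\label{lem:solutions}
Let $R_m$ be a central equivariant deformation at a point with $p>m+3$. For
$i\le m$, every solution modulo $t^i$ extends to a solution modulo $t^{m+1}$.
\end{lemma}

\begin{proof}
The ring $Q$ is obtained from $R$ by inverting the nonzero elements of $Z_0^G$,
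in the notation of Lemma~\ref{lem:tame}. These are units in $\hT$, so $\rho$
extends to $Q$. By Lemma~\ref{lem:basic}(ii), $\rho$ lifts to a homomorphism
$R_m\to E[t]/(t^{m+1})$. Since $|G|$ is invertible, a conjugate of this lift
agrees with $\rho$ on $G$. This gives one solution $Y'$ modulo $t^{m+1}$.

By \eqref{eq:row} and the discussion after it, each 1-cocycle in $K(E)^G$ is the
sum of a coboundary and a cocycle $\sum c_l\xi_l$ with the $c_l$ central in
$\hT\rtimes G_0$. The first is the restriction of an inner derivation of $E$. The
second is the restriction of the derivation $\sum c_lv_l\partial_l$, applied to
matrix entries, where $v_l\partial_l$ multiplies $v^wg$ by $w_l$. Both
derivations kill $\rho(G)$.

Suppose the given solution $Y$ agrees with $Y'$ modulo $t^j$, with $j<i$. The
coefficient of $t^j$ in $Y-Y'$ is a 1-cocycle, so it is the restriction of a
derivation $X$ of $E$ killing $\rho(G)$. Replacing $Y'$ by $\exp(t^jX)Y'$ gives
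agreement modulo $t^{j+1}$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{lem:regular}
Consider an $e$-bounded equivariant deformation of $R_\cO$ of order $m+1$,
defined over some $\cO_0$. Suppose its truncation to order $m$ is central at
almost all points. Then there is an equivariant cocycle $\zeta$ of degree at most
$(m+1)e$, defined over some $\cO_0$, such that replacing $\mu_{m+1}$ by
$\mu_{m+1}-\zeta$ makes the deformation central at almost all points.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:central}, at almost all points $x$ there is an equivariant
cocycle $\zeta_x$ of degree at most $(m+1)e$ for which $\mu_{m+1}-\zeta_x$ gives a
central extension. By Lemmas~\ref{lem:basic}(iv) and \ref{lem:tame}, it suffices
to find $\zeta$ whose class has the same principal part as $\zeta_x$ at almost all
$x$.

\smallskip
\noindent{\it Step 1: A solution over $\cO$.}
For $i=1,\ldots,m+1$ we construct a solution $Y$ modulo $t^i$ over $\cO$ with
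the following property.
\begin{itemize}
\item[$(*)$] For each $M$, at almost all points $x$ there is a solution $Y^x$
modulo $t^i$ whose terms of valuation at most $M$ are the images of those of $Y$.
\end{itemize}
This makes sense because $Y$ has finitely many such terms. For $i=1$ take
$Y=\rho$.

Suppose $Y$ is given. The relations are finitely many fixed polynomials, and the
valuations of the $Y^x$ have a lower bound independent of $x$ and of $M\ge0$. So
the cochain $b_i^x$ attached to $Y^x$ agrees with the image of $b_i$ up to any
prescribed valuation, once $M$ is large. If $i\le m$, then $b_i^x$ is a
coboundary by Lemma~\ref{lem:solutions}. Hence $b_i$ is a cocycle, and each of its
weight components with $g\in G_0$ is a coboundary by Lemma~\ref{lem:dvr}(i). The
summands with $g\notin G_0$ are contractible. After averaging over $G_0$, we find
$Y_i$ with $b_i+dY_i=0$.

To verify $(*)$ for $Y+t^iY_i$, let $Y_i'$ be the image at $x$ of a long initial
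part of the series $Y_i$. Then $b_i^x+dY_i'$ is a coboundary whose valuation can
be made as large as we wish. By \eqref{eq:bound}, it is removed by a correction
of $Y'_i$ of large valuation. This completes the induction.

\smallskip
\noindent{\it Step 2: The correction.}
Take $i=m+1$. In the central extension at $x$, the relations read
$r-tf(r)=-t^{m+1}\zeta_x(r)$. By Lemma~\ref{lem:solutions}, $Y^x$ extends to a
solution of these relations. So $b_{m+1}^x+\rho\zeta_x$ is a coboundary. It
follows that $b_{m+1}$ is a cocycle. It also follows that $-b^x_{m+1}$ and
$\zeta_x$ have the same component at each pair that is principal at $x$.

The principal components of $\zeta_x$ lie in the finite set of pairs $(g,w)$ with
$g\in G_0$, all $w_l\ge-1$, and $\sum w_l\le(m+1)e$. Fix such a pair, and let
$c\in K(T_\cO g)$ be the corresponding component of $-b_{m+1}$. There are three
cases.

If $(g,w)$ is not principal at $s=0$, then at almost all points it is not
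principal. Put $c'=0$.

If $(g,w)$ is principal over $\cO$, then at almost all points $c$ equals the
component of $\zeta_x$. So the coefficient of $\xi^\beta$ in $c$ vanishes unless
$w+\beta\ge0$. Thus $c\in K(A_\cO g)$, and we put $c'=c$.

In the remaining case, each $1-r_l$ acts on $v^wg$ as zero or as $s$ times a
unit, and the latter occurs. So, for almost all $x$, the pair is principal at $x$
exactly when $x(s)=0$. The previous argument, applied to these points, shows
that the value $c(0)$ at $s=0$ lies in $K(Ag)$. The differential is divisible by
$s$ and $dc=0$, so the constant cochain $c(0)$ is a cocycle modulo $s^2$. By
Lemma~\ref{lem:dvr}(ii), there is a cocycle $c'\in K(A_\cO g)$ of weight $w$ with
$c'\equiv c$ modulo $s$.

The sum of the cocycles $c'$ has the same principal part as $\zeta_x$ at almost
all $x$. So does its average over $G$, because $\zeta_x$ is invariant and
projection to the principal part commutes with $G$. Let $\zeta$ be the
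equivariant Hochschild cocycle corresponding to this average.
\end{proof}

\begin{theorem}\label{thm:toric}
Let $\mu\in\HH^2(R)$ have degree at most $e$ and toric principal part. If
$[\mu,\mu]=0$, then $\mu$ is the class of an $e$-bounded formal deformation.
\end{theorem}

\begin{proof}
Write $\mu=\pi+\theta$ with $\theta$ twisted. By Theorem~\ref{thm:constant} we
may assume $\pi\ne0$, so that $e\ge0$. The family $R_\cO$ shows that
$[\pi,\pi]=0$. At almost all points $\theta$ is torsion, so
$[\theta,\theta]=0$ by Theorem~\ref{thm:central} and Lemma~\ref{lem:points}.
Therefore $[\pi,\theta]=0$, which says that $\theta$ extends to a cocycle on
$R_\cO/(s^2)$. By Lemma~\ref{lem:dvr}(ii), it extends to a cocycle $\mu_1$ on
$R_\cO$. We take $\mu_1$ of degree at most $e$, with no component at any pair
that is principal at $s=0$. Then $\mu_1$ is twisted at almost all points, and
defines there a central deformation of order one.

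Suppose that $\mu_1,\ldots,\mu_m$ give an $e$-bounded equivariant deformation of
$R_\cO$ that is defined over some $\cO_0$ and is central at almost all points.
Its obstruction vanishes at almost all points by Theorem~\ref{thm:central}, and
so vanishes by Lemma~\ref{lem:dvr}(i). Using the homotopy equivalence with the
Koszul complex, choose an equivariant $\mu_{m+1}$ of degree at most $(m+1)e$ over
a larger $\cO_0$. After the correction of Lemma~\ref{lem:regular}, the hypothesis
holds with $m+1$ in place of $m$.

We obtain an $e$-bounded formal deformation of $R_\cO$ over $\cO[[t]]$.
Substituting $s=t$ gives a deformation of $R$ with class $\pi+\theta$. It is
$e$-bounded because $e\ge0$.
\end{proof}

\section{The lifting criterion}\label{sec:main}

Theorems~\ref{thm:constant} and \ref{thm:toric} together give our main result.

\begin{theorem}\label{thm:main}
Let $\mu\in\HH^2(S_\q(V)\rtimes G)$ have degree at most $e$, and suppose that its
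principal part is constant or toric. Then $\mu$ lifts if and only if
$[\mu,\mu]=0$. In that case it has a lift with $\deg\mu_i\le ie$ for all $i$,
which is defined over $\CC[t]$ if $e<0$.
\end{theorem}

\begin{proof}
Only the last assertion remains. If $e<0$, then for fixed $r,r'$ the degree
bound forces $\mu_i(r\ot r')=0$ for large $i$.
\end{proof}

If $\mu$ is constant, then $[\mu,\mu]$ has degree $-4$ and so is zero. The
components of degree $-2i$ of the resulting $\mu_i$ again form a deformation. By
\cite[Theorem 2.2]{NW}, it is a quantum Drinfeld Hecke algebra over $\CC[t]$.

\begin{corollary}\label{cor:twisted}
For every $\q$ and $G$, every twisted class in $\HH^2(S_\q(V)\rtimes G)$ lifts.
\end{corollary}

\begin{proof}
The principal part is zero. The square is zero by Lemma~\ref{lem:tame},
Theorem~\ref{thm:central}, and Lemma~\ref{lem:points}.
\end{proof}

\begin{corollary}\label{cor:nondeg}
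If $\q$ is nondegenerate and $G$ acts faithfully, then a class
$\mu\in\HH^2(S_\q(V)\rtimes G)$ lifts if and only if $[\mu,\mu]=0$.
\end{corollary}

\begin{proof}
No $v_iv_j^{-1}$ with $i\ne j$ commutes with $V$, so the blocks are the lines
$\CC v_i$. If $(g,w)$ is principal, then $g$ acts on $A$ as conjugation by
$v^{-w}$. Thus $v^{|G|w}$ commutes with $V$, which forces $w=0$ and $g=1$. The
principal classes in degree two are therefore the invariant linear combinations
of the $\xi_i\wedge\xi_j$, and these are toric.
\end{proof}

We end by showing that the criterion does not hold for all $\q$ and all $\mu$.

\begin{example}\label{ex}
Let $G=1$. Let $A$ be generated by pairwise anticommuting variables
$x_1,x_2,x_3$ and central variables $y,z$. Write $a\circ b=ab+ba$. Consider the
relations
\begin{equation}\label{eq:example}
 x_1\circ x_2=ty,\qquad x_1\circ x_3=t,\qquad x_2\circ x_3=0,\qquad
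 [z,y]=2tx_1^2,
\end{equation}
modulo $t^2$, with the other relations unchanged. We claim that they define a
class $\mu$ that has square zero and does not lift. Its principal part is given
by the last relation.

The first three relations define a Clifford algebra $C$ over $\CC[t,y]$. It is
free on the ordered monomials in the $x_i$, and $x_1^2$ is central in it. The
assignment
$$
 y\mapsto2tx_1^2,\qquad x_2\mapsto t^2x_1,\qquad x_1,x_3\mapsto0
$$
respects the relations modulo $t^3$, so it defines a derivation of $C/(t^3)$. The
Ore extension by this derivation, with new variable $z$, is a deformation of $A$
of order two that satisfies \eqref{eq:example} modulo $t^2$. Hence $\mu$ is well
defined and $[\mu,\mu]=0$.

Suppose that $H$ is a deformation of order three with class $\mu$. Choose
generators satisfying the given relations modulo $t^2$, and write
$[z,x_i]=t^2a_i$ and $x_2\circ x_3=t^2h$. Let $c$ be the coefficient of $x_1$ in
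$a_2$ modulo $t$. Applying $[z,-]$ to $x_1\circ x_2$ and dividing by $t^2$ gives
$$
 2x_1^2=a_1\circ x_2+x_1\circ a_2\qquad\text{in }A.
$$
Comparing coefficients of $x_1^2$ shows that $c=1$. Applying $[z,-]$ to
$x_2\circ x_3$ gives
$$
 [z,h]=a_2\circ x_3+x_2\circ a_3\qquad\text{in }H/(t^2).
$$
Expand both sides in ordered monomials. Modulo $t^2$, reordering a nonempty word
yields a constant term only if the word has length two and consists of $x_1$ and
$x_3$. So the constant term is $0$ on the left and $ct$ on the right. This gives
$c=0$, a contradiction.
\end{example}

\end{document}
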